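\documentclass[reqno]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bU}{{\mathbf U}}
\newcommand{\bL}{{\mathbf L}}
\newcommand{\bp}{{\mathbf p}}
\newcommand{\bq}{{\mathbf q}}
\newcommand{\br}{{\mathbf r}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cV}{{\mathcal V}}
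\newcommand{\cX}{{\mathcal X}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\Qr}{Q_{\rm row}}
\newcommand{\Qc}{Q_{\rm col}}
\newcommand{\Qd}{Q_{\rm diag}}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\sbm}[1]{\left[\begin{smallmatrix} #1 \end{smallmatrix}\right]}

\begin{document}

\title[Realizations on noncommutative operator balls]{Schur-class
functions on noncommutative operator balls: de Branges-Rovnyak spaces
and uniqueness of transfer-function realizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ball, Bolotnikov and Fang proved that a Schur-class function on the
noncommutative row ball has exactly one observable coisometric
realization, carried by its de Branges-Rovnyak space. We determine the
exact range of this theorem over the unit balls of all
finite-dimensional operator spaces. An observable coisometric
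realization always exists. It is unique if and only if the ball is a
row ball or the function is row-extreme, and it is then given by an
explicit functional model. We also find the uniqueness criteria for
isometric and unitary realizations, and for Agler decompositions on
the noncommutative polydisk. On the Fock space we construct an extreme
Schur-class multiplier which is not column-extreme, and a
nonfactorable positive multi-Toeplitz operator with a nonzero
factorable minorant. These examples answer questions of Jury and
Martin and of Popescu.
\end{abstract}

\maketitle

\section{Introduction} \label{S:Intro}

Contractive functions of noncommuting variables are known to be
transfer functions of linear systems on a wide range of domains; see
\cite{BV, BGM, AM, BMV}. Much less is known about the extent to which
the function determines the system. Our purpose is to settle this
question for all balls defined by a linear pencil. We first recall
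what happens on the unit disk and on the Fock space.

Let $\cL(\cU,\cY)$ be the space of bounded operators between Hilbert
spaces $\cU$ and $\cY$. A realization of a holomorphic function
$S\colon\D\to\cL(\cU,\cY)$ is an operator matrix
$\bU=\sbm{A&B\\C&D}$ with $S(\lambda)=D+\lambda C(I-\lambda A)^{-1}B$.
The first part of the following theorem is classical (see
\cite{ADRS}); for the second see \cite{AHS, Lil}.

\begin{theorem} \label{T:I1}
Let $S$ be holomorphic and contractive on the unit disk.
\begin{enumerate}
\item $S$ has an observable coisometric realization, a controllable
isometric realization and a closely connected unitary realization.
Each is unique up to unitary equivalence.
\item If $[S\;\;T]$ is contractive for no holomorphic $T\ne0$, then
every observable contractive realization of $S$ is coisometric.
\end{enumerate}
\end{theorem}

Let $\cF_d$ be the set of words in the letters $1,\dots,d$, with empty
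word $\emptyset$, length $|\alpha|$ and reversal $\alpha^\top$. Let
$z=(z_1,\dots,z_d)$ be noncommuting indeterminates. The Fock space
$H^2_\cY(\cF_d)$ consists of the series $f=\sum f_\alpha z^\alpha$ with
square-summable coefficients in $\cY$. We write $R_jf=fz_j$ and
$R_j^*f=\sum f_{\alpha j}z^\alpha$, and use these formulas for
arbitrary formal series as well. If $S=\sum s_\alpha z^\alpha$ defines
a contractive multiplier $M_S\colon f\mapsto Sf$, its de
Branges-Rovnyak space $\cH(K_S)$ is the range of $(I-M_SM_S^*)^{1/2}$
with the range norm. The main theorem of Ball, Bolotnikov and Fang
\cite[Theorem 4.3]{BBF} is the following, up to reversal of the words
in the state space.

\begin{theorem} \label{T:I2}
Every contractive multiplier $S$ from $H^2_\cU(\cF_d)$ to
$H^2_\cY(\cF_d)$ has an observable coisometric realization
$$
S(z)=D+C\Big(I-\sum_j z_jA_j\Big)^{-1}\sum_j z_jB_j,\qquad
\begin{bmatrix}A&B\\C&D\end{bmatrix}\colon
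\begin{bmatrix}\cX\\ \cU\end{bmatrix}\to
\begin{bmatrix}\cX^d\\ \cY\end{bmatrix},
$$
unique up to unitary equivalence. One may take $\cX=\cH(K_S)$,
$A_jf=R_j^*f$, $B_ju=R_j^*(Su)$, $Cf=f_\emptyset$ and $D=s_\emptyset$.
\end{theorem}

Now fix a pencil $Q(z)=Q_1z_1+\dots+Q_dz_d$ whose coefficients are
linearly independent operators between two Hilbert spaces. For a
$d$-tuple $Z$ of matrices put $Q(Z)=\sum Q_j\otimes Z_j$. The
\emph{operator ball} $\D_Q$ is the set of tuples of square matrices, of
all sizes, with $\|Q(Z)\|<1$. The unit ball of every $d$-dimensional
operator space has this form. The \emph{Schur class} $\cS_Q(\cU,\cY)$
consists of the series $S$ with coefficients in $\cL(\cU,\cY)$ for
which
$$
S(Z)=\sum_{n\ge0}\sum_{|\alpha|=n}s_\alpha\otimes Z^\alpha
$$
converges to a contraction at every $Z\in\D_Q$. The basic examples are
$\Qr=[z_1\;\cdots\;z_d]$, its transpose $\Qc$, and
$\Qd=\operatorname{diag}(z_1,\dots,z_d)$, which gives the polydisk. The
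Schur class of $\Qr$ is the class of contractive multipliers
\cite{Pop-holo, SSS}. We call $\D_Q$ a \emph{row ball} (\emph{column
ball}) if an invertible linear change of variables turns it into the
ball of $\Qr$ (of $\Qc$). We call $S\in\cS_Q$ \emph{row-extreme} if
$[S\;\;T]\in\cS_Q$ forces $T=0$, and \emph{column-extreme} if
$\sbm{S\\T}\in\cS_Q$ forces $T=0$. The latter notion is due to Jury
and Martin \cite{JM-CE}.

Our main result (Theorems \ref{T:exist} and \ref{T:main}) is that
\emph{every $S\in\cS_Q(\cU,\cY)$ has an observable coisometric
realization, and this realization is unique if and only if $\D_Q$ is a
row ball or $S$ is row-extreme}. Whenever it is unique, it is a
backward-shift model on a space $\cH_Q(S)$ defined directly from the
values of $S$. For $Q=\Qr$ this is Theorem \ref{T:I2}. In particular,
row balls are the only operator balls on which the uniqueness in
Theorem \ref{T:I2} holds for all $S$. Theorem \ref{T:unitary} gives the
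criteria for the other two realizations in Theorem \ref{T:I1}.

The closest earlier work is as follows. Realizations were constructed
for structured pencils in \cite{BGM} and for general defining functions
in \cite{AM, BMV}. They are built from a choice of Agler
decomposition, as are the commutative functional models of \cite{BB};
on the commutative bidisk the decompositions are described in
\cite{BK}. Minimal realizations of rational inner series on the
noncommutative polydisk were studied in \cite{AKV}. On the row ball,
unitary colligations are classified in \cite{BV} by the transfer
function together with a second invariant. The model of Theorem
\ref{T:I2} was developed further in \cite{JM-CE, JM-sub, MS}; in
particular, it is unitary exactly when $S$ is column-extreme
\cite{JM-CE}.

For scalar $S$ on the disk, the de Branges-Rovnyak realization is
unitary if $S$ is an extreme point of the Schur class, and strongly
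stable if it is not. Both statements are left open for the Fock space
in \cite{JM-sub}, where the second is shown to be equivalent to a
factorization question of Popescu \cite{Pop-entropy}. We show that both
fail for every $d\ge2$ (Theorems \ref{T:extreme} and \ref{T:Toeplitz}
and Corollary \ref{C:stable}).

Section \ref{S:coll} introduces colligations over an operator ball.
Section \ref{S:Schur} parametrizes the observable realizations of $S$
by pairs of positive forms and proves existence. Section \ref{S:dBR}
contains the main theorem and its application to the polydisk. Section
\ref{S:unitary} treats isometric and unitary realizations, and Section
\ref{S:Fock} gives the two examples on the Fock space.

\section{Linear pencils and noncommutative colligations} \label{S:coll}

Pencils will also be evaluated at tuples of rectangular matrices. Note
that $\|Q(Z\oplus W)\|=\max(\|Q(Z)\|,\|Q(W)\|)$, and that
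$\|Q(aZb)\|\le\|a\|\|Q(Z)\|\|b\|$ for scalar matrices $a,b$. For a
pencil $L(z)=\sum L_jz_j$ we write $L\prec Q$ if $\|L(Z)\|\le\|Q(Z)\|$
for all $Z$. Such an $L$ is \emph{row-maximal} if $[L\;\;M]\prec Q$
forces $M=0$, and \emph{column-maximal} if $\sbm{L\\M}\prec Q$ forces
$M=0$.

A \emph{colligation} $\Sigma=(L,\bU)$ consists of a pencil $L\prec Q$
with coefficients $L_j\colon\cX'\to\cX$ and a contraction
$$
\bU=\begin{bmatrix}A&B\\C&D\end{bmatrix}\colon
\begin{bmatrix}\cX\\ \cU\end{bmatrix}\to
\begin{bmatrix}\cX'\\ \cY\end{bmatrix}.
$$
Allowing all pencils $L\prec Q$, as Jury \cite{Jury} does in the
commutative setting, makes the notion depend only on $\D_Q$. All
definitions below are also compatible with linear changes of
variables. We put
\begin{equation} \label{HGS}
H(z)=C(I-L(z)A)^{-1},\qquad G(z)=H(z)L(z),\qquad S(z)=D+G(z)B
\end{equation}
and call $\Sigma$ a \emph{realization} of its \emph{transfer function}
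$S$. Thus realizations are always contractive in this paper.

The transfer function lies in $\cS_Q(\cU,\cY)$. Indeed, if $Z\in\D_Q$
then $\|L(Z)\|<1$, so the series converges. Given $u$, solve
$x=L(Z)x'$, $x'=Ax+Bu$ (tensor factors $I$ are suppressed). Then
$\|x'\|^2+\|S(Z)u\|^2\le\|x\|^2+\|u\|^2$ and $\|x\|\le\|x'\|$.

We call $\Sigma$ \emph{observable} if the maps $x\mapsto H(z)x$ and
$x'\mapsto G(z)x'$ are injective, and \emph{coisometric} if
$\bU\bU^*=I$ and $L$ is row-maximal. The last two requirements are of
the same kind, since a contraction is a coisometry exactly when no
nonzero column can be adjoined to it contractively. Two colligations
are \emph{unitarily equivalent} if there are unitaries $V,V'$ between
their state spaces with $VL_j=\widetilde L_jV'$ and
$(V'\oplus I)\bU=\widetilde\bU(V\oplus I)$.

For a series $F$ put $F^\sharp=\sum F_\alpha^*z^{\alpha^\top}$. Then
$\Sigma^\sharp=(L^\sharp,\bU^*)$ is a realization of $S^\sharp$ over
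$Q^\sharp$, and this duality interchanges rows and columns. We call
$\Sigma$ \emph{controllable} (\emph{isometric}) if $\Sigma^\sharp$ is
observable (coisometric), and \emph{unitary} if it is both isometric
and coisometric.

\begin{proposition} \label{P:examples}
\begin{enumerate}
\item Let $Q=\Qr$ and let $\bL\colon\cX'\to\cX^d$ be the column with
entries $L_j$. Then $L\prec Q$ if and only if $\|\bL\|\le1$. Such an
$L$ is row-maximal (column-maximal) if and only if $\bL$ is a
coisometry (an isometry).
\item Let $Q=\Qd$. Then $L\prec Q$ and $L$ is row-maximal if and only
if
\begin{equation} \label{diag}
\sum_jL_jL_j^*=I\quad\text{and}\quad L_iL_j^*=0\quad(i\ne j).
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
(1) We have $L(Z)=[I\otimes Z_1\;\cdots\;I\otimes Z_d](\bL\otimes I)$.
If the $Z_j$ are the standard basis columns of $\C^d$, then $\Qr(Z)=I$
and $L(Z)=\bL$. This proves the first assertion, and the second follows
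from it.

(2) If \eqref{diag} holds, then
$L(Z)L(Z)^*=\sum L_jL_j^*\otimes Z_jZ_j^*$, so $L\prec Q$. Moreover
$L(\zeta)$ is a coisometry for all $\zeta\in{\mathbb T}^d$, so $L$ is
row-maximal.

Conversely, let $L\prec Q$ be row-maximal. The factorization theorem
for complete contractions on a $C^*$-algebra
\cite[Theorem 8.4]{Paulsen}, applied to $\ell^\infty_d$, gives
$L_j=V^*P_jW$ with contractions $V,W$ and mutually orthogonal
projections $P_j$ of sum $I$. The pencil with coefficients
$V^*P_j(I-WW^*)^{1/2}$ can be adjoined to $L$, so it vanishes. Hence
$L_iL_j^*=\delta_{ij}V^*P_jV$. By the first part of the argument,
$(I-V^*V)^{1/2}z_1$ can now be adjoined to $L$. So $V^*V=I$, and
\eqref{diag} follows.
\end{proof}

In an observable colligation $\bL$ is injective. So for $Q=\Qr$ an
observable coisometric colligation has $\bL$ unitary, and we may take
$\cX'=\cX^d$ and $L(z)=[z_1I\;\cdots\;z_dI]$. These are exactly the
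colligations of Theorem \ref{T:I2}.

Let $\cM\subset\cX$ and $\cM'\subset\cX'$ be closed subspaces. The
\emph{compression} of $\Sigma$ to the pair $(\cM,\cM')$ is the
colligation formed by $P_\cM L|_{\cM'}$ and
$P_{\cM'\oplus\cY}\bU|_{\cM\oplus\cU}$. The pair is \emph{coinvariant}
if
\begin{equation} \label{coinv}
L_j^*\cM\subset\cM'\quad(1\le j\le d),\qquad
\bU^*(\cM'\oplus\cY)\subset\cM\oplus\cU.
\end{equation}
It is \emph{invariant} if $L_j\cM'\subset\cM$ and
$\bU(\cM\oplus\cU)\subset\cM'\oplus\cY$, and \emph{reducing} if it is
both. We call $\Sigma$ \emph{closely connected} if $(\cX,\cX')$ is its
only reducing pair.

\begin{lemma} \label{L:compress}
If the compression of $\Sigma$ to $(\cM,\cM')$ is coisometric, then
\eqref{coinv} holds. This remains true if $\cU$ and $\cY$ are replaced
by closed subspaces, both in the compression and in \eqref{coinv}.
\end{lemma}

\begin{proof}
We have $[P_\cM L|_{\cM'}\;\;P_\cM L|_{\cX'\ominus\cM'}]\prec Q$, so the
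second block is zero. This is the first inclusion. The second holds
because $\bU^*$ is a contraction whose compression is an isometry.
\end{proof}

\section{The Schur class of an operator ball: associated positive forms
and transfer-function realization} \label{S:Schur}

Let $\cP$ be the space of polynomials in $z$ with coefficients in
$\cY$. For any series $f$ put $f^\circ=f-f_\emptyset$. A series $F$
with coefficients in $\cL(\cN,\cY)$ defines a linear map
$$
\sigma_F\colon\cP\to\cN,\qquad\sigma_Fp=\sum_\alpha F_\alpha^*p_\alpha .
$$
In terms of the pairing
$\langle f,p\rangle=\sum\langle f_\alpha,p_\alpha\rangle$ we have
$\langle Fx,p\rangle=\langle x,\sigma_Fp\rangle$.

Given a colligation, put $h=\sigma_H$ and $g=\sigma_G$. Observability
means that $h$ and $g$ have dense ranges. The identities $G=HL$,
$H=C+GA$ and $S=D+GB$ say that
\begin{equation} \label{rec}
g|_\cY=0,\qquad g(pz_j)=L_j^*hp,\qquad
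\bU^*\begin{bmatrix}gp\\p_\emptyset\end{bmatrix}
=\begin{bmatrix}hp\\ \sigma_Sp\end{bmatrix}.
\end{equation}
By induction on the degree, $(h,g,\sigma_S)$ is the only triple of
linear maps satisfying \eqref{rec}. It follows that compression to a
coinvariant pair does not change $h$, $g$ or $S$. The pair
$(\overline{\Ran}\,h,\overline{\Ran}\,g)$ is coinvariant, and the
compression to it is the \emph{observable part} of $\Sigma$. The
\emph{controllable part} is defined by duality.

By a \emph{positive form} we mean the quadratic form of a positive
semidefinite sesquilinear form. Boldface letters $\bp,\bq,\br$ denote
finite columns of polynomials. Linear maps act on them entrywise, and
the value of a form on a column is the sum of its values on the
entries. For a tuple $Z$ of matrices of suitable size put
$$
Z^*\cdot\bq=\sum_j(Z_j^*\bq)z_j,\qquad\text{and let}\qquad
\delta(\bp)=\|\bp_\emptyset\|^2-\|\sigma_S\bp\|^2 .
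$$
A pair $(k,k')$ of positive forms on $\cP$ is \emph{admissible} for $S$
if $k'(p)=k'(p^\circ)$ for all $p$ and
\begin{align}
k(p)&\le k'(p)+\delta(p)&&\text{for all }p,\label{adm1}\\
k'(Z^*\cdot\bq)&\le k(\bq)&&\text{for all $\bq$ and all $Z$ with }
\|Q(Z)\|\le1.\label{adm2}
\end{align}
This is an analogue of the dissipation inequality for storage functions
\cite{Willems}. We order admissible pairs componentwise.

\begin{proposition} \label{P:pairs}
Every realization of $S$ gives an admissible pair $k(p)=\|hp\|^2$,
$k'(p)=\|gp\|^2$. Every admissible pair arises in this way from an
observable realization of $S$, which is unique up to unitary
equivalence.
\end{proposition}

\begin{proof}
By \eqref{rec} we have $g(Z^*\cdot\bq)=L(Z)^*h\bq$. So \eqref{adm2}
follows from $L\prec Q$, while \eqref{adm1} follows from $\|\bU\|\le1$.

Conversely, let $(k,k')$ be admissible. Let $\cX,\cX'$ be the Hausdorff
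completions of $\cP$ with respect to $k,k'$, with canonical maps $h,g$.
By \eqref{adm2},
\begin{equation} \label{bound}
k'(pz_j)\le\|Q_j\|^2k(p).
\end{equation}
So the second formula in \eqref{rec} defines bounded operators $L_j$,
and \eqref{adm2} says that $L\prec Q$. The vectors
$gp\oplus p_\emptyset$ are dense in $\cX'\oplus\cY$, and by
\eqref{adm1} the third formula defines a contraction $\bU$. Since
\eqref{rec} has only one solution, $(L,\bU)$ is an observable
realization of $S$ with pair $(k,k')$. If two observable realizations
have the same pair, then $hp\mapsto\widetilde hp$ and
$gp\mapsto\widetilde gp$ extend to a unitary equivalence.
\end{proof}

A \emph{test point} $(Z,v)$ consists of a tuple $Z$ of $n\times n$
matrices and a unit vector $v\in\C^n$ such that
$$
\|Q(Z)\|\le1,\qquad Z^\alpha=0\text{ for all long words }\alpha,\qquad
Z_j^*v=0\quad(1\le j\le d).
$$
If $S\in\cS_Q$, then $S(Z)=\lim_{r\uparrow1}S(rZ)$ is a contraction.
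For $y\in\cY\otimes\C^n$ we say that $(Z,v,y)$ \emph{represents} the
polynomial $p=\sum_\alpha v^*(Z^\alpha)^*y\,z^\alpha$. In this case
\begin{equation} \label{repr}
\langle f,p\rangle=\langle f(Z)v,y\rangle
\quad\text{for every $\cY$-valued series }f.
\end{equation}
Put
$$
\kappa_S(p)=\inf\{\|y\|^2-\|S(Z)^*y\|^2\colon (Z,v,y)
\text{ represents }p\}\ge0 .
$$
This plays the part of the required supply in \cite{Willems}. The next
proof is a quantitative form of the cone separation argument used in
\cite{AM, BMV}.

\begin{proposition} \label{P:kappa}
Let $S\in\cS_Q(\cU,\cY)$ and $p\in\cP$. Then $k(p)\le\kappa_S(p)$ for
every admissible pair $(k,k')$, and there is an admissible pair for
which equality holds. In particular $\kappa_S(p)<\infty$.
\end{proposition}

\begin{proof}
Let $(Z,v,y)$ represent $p$. Put $\bp=\sum(Z^\alpha)^*y\,z^\alpha$ and
$\bq=(I-vv^*)\bp$. Then $p=v^*\bp$, $\bp^\circ=Z^*\cdot\bq$ and
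$\delta(\bp)=\|y\|^2-\|S(Z)^*y\|^2$. For an admissible pair,
$$
k(p)+k(\bq)=k(\bp)\le k'(Z^*\cdot\bq)+\delta(\bp)\le k(\bq)+\delta(\bp).
$$
This proves the inequality.

For the second assertion write $[q]=q\otimes\overline q$ in
$\cP\otimes\overline\cP$, and let $[\bq]$ be the sum of these tensors
over the entries of $\bq$. Let $\cV$ and $\cV^\circ$ be the real spans
of all $[q]$ and of all $[q^\circ]$. Consider representations of
$(\xi,\xi')\in\cV\oplus\cV^\circ$ in the form
\begin{equation} \label{cone}
\xi=[\bp]-[\bq],\qquad \xi'=[W^*\cdot\bq]-[\bp^\circ]-[\br^\circ],
\qquad\|Q(W)\|\le1 .
\end{equation}
Let $\cC$ be the set of elements having such a representation, and let
$N(\xi,\xi')$ be the infimum of $\delta(\bp)$ over all representations.
Stacking columns and taking direct sums of tuples shows that $\cC$ is a
convex cone on which $N$ is subadditive and positively homogeneous.

We claim that $\cC=\cV\oplus\cV^\circ$. The cone contains all
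$(-[q],0)$ and all $(0,-[q^\circ])$. Since
$[q_1+q_2]=2[q_1]+2[q_2]-[q_1-q_2]$, the sets
$$
\cM=\{q\colon([q],0)\in\cC\},\qquad\cM'=\{q\colon(0,[q^\circ])\in\cC\}
$$
are linear subspaces. As $([q],-[q^\circ])\in\cC$, we have
$\cM'\subset\cM$. As $(-[q],\varepsilon[qz_j])\in\cC$ for small
$\varepsilon>0$, we have $\cM z_j\subset\cM'$. Finally
$\cY\subset\cM'$. Hence $\cM=\cM'=\cP$, which proves the claim.

Next we show that $N([p],0)\ge\kappa_S(p)$. Take a representation
\eqref{cone} of $([p],0)$. Both $\delta(\bp)$ and $[\bp^\circ]$ depend
only on $[\bp]=[p]+[\bq]$, so we may assume that $\bp=\sbm{p\\ \bq}$.
Expand the polynomials involved in a basis of their span. The relation
$[\bp^\circ]+[\br^\circ]=[W^*\cdot\bq]$ gives $a^*a\le b^*b$ for the
coefficient matrices $a$ of $\bp^\circ$ and $b$ of $W^*\cdot\bq$. Thus
$\bp^\circ=V(W^*\cdot\bq)$ for a contractive scalar matrix $V$. Define
square matrices by $Z_j^*=[0\;\;VW_j^*]$, let $v$ be the first basis
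vector, and let $y=\bp_\emptyset$. Then
$$
\|Q(Z)\|\le1,\qquad Z_j^*v=0,\qquad\bp=y+Z^*\cdot\bp .
$$
So $\bp_\alpha=(Z^\alpha)^*y$. Let $\cN$ be the space of vectors killed
by $(Z^\alpha)^*$ for all long $\alpha$. It is invariant under each
$Z_j^*$ and contains $v$, and $y\in\cY\otimes\cN$ because $\bp$ is a
polynomial. After compression to $\cN$, the triple $(Z,v,y)$ represents
$p$. Hence $\delta(\bp)=\|y\|^2-\|S(Z)^*y\|^2\ge\kappa_S(p)$.

The case $p=0$ gives $N(0,0)=0$. So $N$ never equals $-\infty$ and is a
sublinear functional on $\cV\oplus\cV^\circ$. By the Hahn-Banach
theorem there is a linear $\Lambda\le N$ with
$\Lambda([p],0)=N([p],0)$. Put $k(q)=\Lambda([q],0)$ and
$k'(q)=\Lambda(0,[q^\circ])$. These are Hermitian quadratic forms, and
$$
k(\bp)-k(\bq)+k'(W^*\cdot\bq)-k'(\bp)-k'(\br)\le\delta(\bp)
$$
for all data as in \eqref{cone}. Setting two of $\bp,\bq,\br$ equal to
zero gives \eqref{adm1}, \eqref{adm2} and $k'\ge0$, hence also $k\ge0$.
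So $(k,k')$ is admissible and $k(p)\ge\kappa_S(p)$.
\end{proof}

\begin{theorem} \label{T:exist}
Every $S\in\cS_Q(\cU,\cY)$ has an observable coisometric realization.
More precisely, every admissible pair is dominated by the pair of such
a realization.
\end{theorem}

\begin{proof}
By Proposition \ref{P:kappa} and \eqref{bound}, the set of admissible
pairs is nonempty and pointwise bounded. The pointwise supremum of a
chain of admissible pairs is therefore admissible. By Zorn's lemma
every admissible pair is dominated by a maximal one, say $(k,k')$. Let
$(L,\bU)$ be its observable realization.

The pair $(k'+\delta,k')$ is admissible and dominates $(k,k')$. So
equality holds in \eqref{adm1}, and $\bU^*$ is an isometry. If
$[L\;\;M]\prec Q$, put
$$
k''(p)=k'(p)+\Big\|\sum_jM_j^*h(R_j^*p)\Big\|^2 .
$$
Then $k''(Z^*\cdot\bq)=\|[L(Z)\;\;M(Z)]^*h\bq\|^2$, so $(k,k'')$ is
admissible. By maximality $M_j^*h=0$ for all $j$, and hence $M=0$.
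\end{proof}

\section{de Branges-Rovnyak model colligations: the uniqueness theorem}
\label{S:dBR}

We treat the row-extreme case first, starting with the analogue of part
(2) of Theorem \ref{T:I1}.

\begin{lemma} \label{L:RE}
If $S\in\cS_Q(\cU,\cY)$ is row-extreme, then every observable
realization of $S$ is coisometric.
\end{lemma}

\begin{proof}
Let $\Delta=(I-\bU\bU^*)^{1/2}$. Replace $\bU$ by $[\bU\;\;\Delta]$,
adding the domain of $\Delta$ to the input space. The new transfer
function is $[S\;\;T]$, where $\sigma_Tp=\Delta(gp\oplus p_\emptyset)$
by \eqref{rec}. Since $T=0$, observability gives $\Delta=0$.

Suppose that $[L\;\;M]\prec Q$ with $M_j\colon\cN\to\cX$. Add $\cN$ to
both $\cU$ and $\cX'$, and use the pencil $[L\;\;M]$ and the
contraction $\bU\oplus I_\cN$. The transfer function is $[S\;\;HM]$.
Hence $H(z)M_j=0$ for all $j$, and observability gives $M=0$.
\end{proof}

In one variable, uniqueness would now follow from part (1) of Theorem
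\ref{T:I1}. That statement fails on a general ball. Instead we apply
the lemma to a third realization built from two given ones.

\begin{theorem} \label{T:RE}
For $S\in\cS_Q(\cU,\cY)$ the following conditions are equivalent.
\begin{enumerate}
\item $S$ is row-extreme.
\item All observable realizations of $S$ are unitarily equivalent.
\end{enumerate}
\end{theorem}

\begin{proof}
\textbf{(1) $\Longrightarrow$ (2):} Let $\Sigma_1,\Sigma_2$ be
observable realizations of $S$, with maps $h_i,g_i$ and pairs
$(k_i,k_i')$. Let $(L,\bU)$ be their direct sum, which has input space
$\cU\oplus\cU$ and output space $\cY\oplus\cY$. Put
$$
h_\pm p=\tfrac1{\sqrt2}(h_1p,\pm h_2p),\qquad
g_\pm p=\tfrac1{\sqrt2}(g_1p,\pm g_2p),\qquad
e_\pm=\tfrac1{\sqrt2}(e,\pm e)
$$
for $e$ in $\cU$ or $\cY$, and let $\cU_\pm,\cY_\pm$ be the resulting
copies of $\cU,\cY$. By \eqref{rec},
\begin{equation} \label{recpm}
g_\pm|_\cY=0,\qquad g_\pm(pz_j)=L_j^*h_\pm p,\qquad
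\bU^*\begin{bmatrix}g_\pm p\\(p_\emptyset)_\pm\end{bmatrix}
=\begin{bmatrix}h_\pm p\\(\sigma_Sp)_\pm\end{bmatrix}.
\end{equation}
Let $\cM=(\Ran h_-)^\perp$ and $\cM'=(\Ran g_-)^\perp$. The lower signs
in \eqref{recpm} give
\begin{equation} \label{minus}
L_j^*\cM^\perp\subset\cM'^\perp,\qquad
\bU^*(\cM'^\perp\oplus\cY_-)\subset\cM^\perp\oplus\cU_- .
\end{equation}
Let $\widehat\Sigma$ be the compression of $(L,\bU)$ to $(\cM,\cM')$
with input space $\cU_+\cong\cU$ and output space $\cY_+\cong\cY$. By
\eqref{minus} and the upper signs in \eqref{recpm}, the triple
$(P_\cM h_+,P_{\cM'}g_+,\sigma_S)$ solves \eqref{rec} for
$\widehat\Sigma$. So $\widehat\Sigma$ realizes $S$. It is observable,
because $\Ran h_++\Ran h_-=\Ran h_1\oplus\Ran h_2$ is dense, and
likewise for $g$.

By Lemma \ref{L:RE}, $\widehat\Sigma$ is coisometric. Lemma
\ref{L:compress} then gives
$$
L_j^*\cM\subset\cM',\qquad\bU^*(\cM'\oplus\cY_+)\subset\cM\oplus\cU_+ .
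$$
By \eqref{recpm} and induction on the degree, $g_+p\in\cM'$ and
$h_+p\in\cM$ for all $p$. Therefore
$$
k_1(p)-k_2(p)=2\langle h_+p,h_-p\rangle=0,\qquad
k_1'(p)-k_2'(p)=2\langle g_+p,g_-p\rangle=0,
$$
and Proposition \ref{P:pairs} applies.

\textbf{(2) $\Longrightarrow$ (1):} Let $[S\;\;T]\in\cS_Q$, and let
$(k,k')$ be admissible for $[S\;\;T]$. Then both $(k,k')$ and
$(k+\|\sigma_T(\cdot)\|^2,k')$ are admissible for $S$. By (2) they
coincide, so $T=0$.
\end{proof}

If $S$ is not row-extreme, a greatest admissible pair can exist only on
a row ball. The proof uses the tensor-power trick.

\begin{proposition} \label{P:row}
Suppose that $S\in\cS_Q(\cU,\cY)$ is not row-extreme and has a greatest
admissible pair. Then $\D_Q$ is a row ball.
\end{proposition}

\begin{proof}
Let $(L,\bU)$ be the observable realization of the greatest pair. By
Proposition \ref{P:kappa}, $\|hp\|^2=\kappa_S(p)$ for all $p$. Let
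$\cE_r$ be the space of scalar homogeneous polynomials of degree $r$.
Define a seminorm on $\cE_r$ by
$$
\nu(q)=\sup\{|\sigma_\theta q|\colon\theta\in\cE_r\cap\cS_Q(\C,\C)\}.
$$
Products of Schur-class functions are in the Schur class, so
$\nu(q_1q_2)\ge\nu(q_1)\nu(q_2)$. Write
$(L(z)A)^r=\sum_{|\alpha|=r}E_\alpha z^\alpha$ and put
$\pi(q)=\sum q_\alpha E_\alpha^*$ for $q\in\cE_r$. Then
$\pi(q_1q_2)=\pi(q_2)\pi(q_1)$, and $h(pq)=\pi(q)hp$ by \eqref{rec}.
For unit vectors $x_1,x_2$, the polynomial $\theta=x_1^*(L(z)A)^rx_2$
is in the Schur class and
$\sigma_\theta q=\langle\pi(q)x_1,x_2\rangle$. Hence
\begin{equation} \label{upper}
\|\pi(q)\|\le\nu(q).
\end{equation}

Since $S$ is not row-extreme, there is a nonzero series
$T=\sum t_\alpha z^\alpha$ with coefficients in $\cY=\cL(\C,\cY)$ such
that $[S\;\;T]\in\cS_Q$. Then $[S\;\;T\theta]\in\cS_Q$ for every scalar
$\theta\in\cS_Q$, and \eqref{repr} gives
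$|\sigma_{T\theta}p|^2\le\kappa_S(p)=\|hp\|^2$. Choose a word $\gamma$
and $y_0\in\cY$ with $\langle y_0,t_\gamma\rangle=1$, and put
$x=h(y_0z^\gamma)$. For $q,\theta\in\cE_r$ we have
$\sigma_{T\theta}(y_0z^\gamma q)=\sigma_\theta q$. Thus
\begin{equation} \label{lower}
\nu(q)\le\|\pi(q)x\|,
\end{equation}
with one vector $x$ serving for all degrees. For $q_1,\dots,q_m\in\cE_r$
and every $n$ we obtain
$$
\Big(\sum_a\nu(q_a)^2\Big)^n
\le\sum_{a_1,\dots,a_n}\|\pi(q_{a_n})\cdots\pi(q_{a_1})x\|^2
\le\Big\|\sum_a\pi(q_a)^*\pi(q_a)\Big\|^n\|x\|^2 .
$$
Take $n$-th roots, let $n\to\infty$, and use \eqref{upper} for the
opposite inequality. The result is
\begin{equation} \label{key}
\sum_a\nu(q_a)^2=\Big\|\sum_a\pi(q_a)^*\pi(q_a)\Big\| .
\end{equation}
The case $m=1$ gives $\nu(q)=\|\pi(q)\|$, so
$\nu(q_1q_2)=\nu(q_1)\nu(q_2)$. Comparing \eqref{key} for $q_1,q_2$ and
for $q_1+q_2,q_1-q_2$ shows that $\nu$ satisfies the parallelogram law.
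So $\nu^2$ is a positive form on each $\cE_r$.

For $\lambda\in\C^d$ let $q_\lambda=\sum\overline{\lambda_j}z_j$. For
$\theta\in\cE_1$ we have $|\sigma_\theta q_\lambda|=|\theta(\lambda)|$.
Testing with $\theta=\eta^*Q(z)\xi$ for unit vectors $\xi,\eta$, we get
$\nu(q_\lambda)=\|Q(\lambda)\|$. Thus $\|Q(\lambda)\|$ is a Hilbert
space norm, and after a linear change of variables we may assume that
it is the Euclidean norm $|\lambda|$.

Now $\nu(q)^2=\sum|q_\alpha|^2$ on $\cE_1$, and hence on products of
two elements of $\cE_1$. Polarization in each factor extends this
identity to all of $\cE_2$. Taking $q=\theta$ in the definition of
$\nu$ gives
\begin{equation} \label{quad}
\sum_{|\alpha|=2}|\theta_\alpha|^2\le1
\quad\text{for all }\theta\in\cE_2\cap\cS_Q(\C,\C).
\end{equation}

Let $Z$ be a tuple of $1\times m$ matrices, viewed as a row of points
$\lambda_1,\dots,\lambda_m\in\C^d$. Since
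$\pi(q_\lambda)=A^*L(\lambda)^*$, \eqref{key} gives
$$
\|\Qr(Z)\|^2=\sum_a|\lambda_a|^2
=\Big\|\sum_aL(\lambda_a)AA^*L(\lambda_a)^*\Big\|
\le\|L(Z)\|^2\le\|Q(Z)\|^2 .
$$
For general $Z$, apply this to $u^*Z$ and take the supremum over unit
vectors $u$. We conclude that $\Qr\prec Q$.

Finally, let $\xi$ be a unit vector in the domain of the $Q_j$. Choose
a contraction $J$ with values in $\C^d$ which is isometric on the span
of $Q_1\xi,\dots,Q_d\xi$. Since $\Qr\prec Q$, the quadratic polynomial
$\theta=\Qr(z)JQ(z)\xi$ is in $\cS_Q$. By \eqref{quad},
$\sum\|Q_j\xi\|^2\le1$. So $Q\prec\Qr$ by Proposition
\ref{P:examples}, and $\D_Q=\D_{\Qr}$.
\end{proof}

We can now define the model. Let $\cH_Q(S)$ be the space of
$\cY$-valued series $f$ for which there is a $c\ge0$ such that
\begin{equation} \label{HQS}
f(Z)vv^*f(Z)^*\le c^2\big(I-S(Z)S(Z)^*\big)
\quad\text{at every test point }(Z,v).
\end{equation}
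The norm of $f$ is the least such $c$. Let $\cH_Q'(S)$ be the range of
the map $f\oplus u\mapsto(f+Su)^\circ$ on $\cH_Q(S)\oplus\cU$, with the
quotient norm.

\begin{theorem} \label{T:main}
For $S\in\cS_Q(\cU,\cY)$ the following conditions are equivalent.
\begin{enumerate}
\item All observable coisometric realizations of $S$ are unitarily
equivalent.
\item $S$ has a greatest admissible pair.
\item $\D_Q$ is a row ball or $S$ is row-extreme.
\end{enumerate}
When they hold, $\cX=\cH_Q(S)$ and $\cX'=\cH_Q'(S)$ are Hilbert spaces,
and the observable coisometric realization of $S$ is given by
\begin{equation} \label{model}
L_j=R_j^*|_{\cX'},\quad Af=f-f_\emptyset,\quad Bu=(S-s_\emptyset)u,
\quad Cf=f_\emptyset,\quad D=s_\emptyset .
\end{equation}
\end{theorem}

\begin{proof}
The implication (1) $\Longrightarrow$ (2) follows from Theorem
\ref{T:exist}, and (2) $\Longrightarrow$ (3) is Proposition
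\ref{P:row}.

\textbf{(3) $\Longrightarrow$ (1):} If $S$ is row-extreme, use Theorem
\ref{T:RE}. If $Q=\Qr$, Proposition \ref{P:examples} shows that the
pair of a coisometric realization satisfies $k'(p)=\sum_jk(R_j^*p)$ and
$k=k'+\delta$. These equations determine $k$ and $k'$ by induction on
the degree.

Assume now that the conditions hold, and let $(L,\bU)$ be the
observable coisometric realization. Its pair is the greatest one, so
$\|hp\|^2=\kappa_S(p)$. By \eqref{repr}, condition \eqref{HQS} says
that $|\langle f,p\rangle|\le c\|hp\|$ for all $p\in\cP$. By the Riesz
theorem this holds exactly when $f=Hx$ with $\|x\|\le c$. So
$x\mapsto Hx$ is an isometry of $\cX$ onto $\cH_Q(S)$.

Next, $[A\;\;B]$ is a coisometry, $x'\mapsto Gx'$ is injective, and
$$
G(Ax+Bu)=(Hx+Su)^\circ .
$$
So $x'\mapsto Gx'$ is an isometry of $\cX'$ onto $\cH_Q'(S)$. The last
identity, together with $HL_jx'=R_j^*(Gx')$ and $Cx=(Hx)_\emptyset$,
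shows that these two isometries carry $(L,\bU)$ to \eqref{model}.
\end{proof}

\begin{remark}
For $Q=\Qr$ the realization in Theorem \ref{T:I2} has $H(z)f=f(z)$.
Hence $\cH_Q(S)=\cH(K_S)$ isometrically, and $L_jA$, $L_jB$ in
\eqref{model} are the operators $A_j$, $B_j$ of that theorem.
\end{remark}

For $Q=\Qd$, an \emph{Agler decomposition} of $S$ is a $d$-tuple of
formal kernels $H_j(z)H_j(w)^*$ such that
\begin{equation} \label{Agler}
I-S(z)S(w)^*=\sum_{j=1}^dH_j(z)(1-z_jw_j)H_j(w)^* ,
\end{equation}
where $F(w)^*=\sum F_\alpha^*w^{\alpha^\top}$; see \cite{BGM}.

\begin{corollary} \label{C:polydisk}
Let $Q=\Qd$ and $d\ge2$. A function $S\in\cS_Q(\cU,\cY)$ has a unique
Agler decomposition if and only if it is row-extreme. This is the case
whenever $\sum_\alpha s_\alpha s_\alpha^*=I$.
\end{corollary}

\begin{proof}
The $j$-th kernel and the form $k_j(p)=\|\sigma_{H_j}p\|^2$ determine
each other. Put $k=\sum k_j$ and $k'(p)=\sum k_j(R_j^*p)$. Then
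\eqref{Agler} says that $k=k'+\delta$. If all $\|Z_j\|\le1$, then
$k'(Z^*\cdot\bq)=\sum k_j(Z_j^*\bq)\le k(\bq)$. So $(k,k')$ is
admissible. Its observable realization satisfies $\bU\bU^*=I$ and
\eqref{diag}, and it determines $k_j(p)=k'(pz_j)$. Conversely, by
\eqref{diag} every observable coisometric realization arises in this
way, with $H_j=HL_j$. The polydisk is not a row ball, so Theorem
\ref{T:main} gives the first assertion.

Let $Z_j^*$ be the compression of $R_j$ to the scalar polynomials of
degree at most $n$. For any $F\in\cS_Q$ we get
$\sum_{|\alpha|\le n}\|F_\alpha^*y\|^2=\|F(Z)^*(y\otimes1)\|^2\le\|y\|^2$.
Applying this to $F=[S\;\;T]$ proves the second assertion.
\end{proof}

The commutative statement is false: the inner function $z_1z_2$ on the
bidisk has the two decompositions $(1,z_1\overline{w_1})$ and
$(z_2\overline{w_2},1)$.

\section{Isometric and unitary colligations} \label{S:unitary}

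The next lemma adapts the construction of maximal dilations of
Dritschel and McCullough \cite{DM}; see \cite{FHL} for the rectangular
setting.

\begin{lemma} \label{L:dilate}
For every coisometric realization of $S\in\cS_Q(\cU,\cY)$ there is a
closely connected unitary realization of $S$ with the same admissible
pair.
\end{lemma}

\begin{proof}
Every $L\prec Q$ has a row-maximal extension $[L\;\;M]$. Indeed,
consider the positive operator matrices $[\Gamma_{ij}]$ on $\cX^d$ with
$$
L(Z)L(Z)^*+\sum_{i,j}\Gamma_{ij}\otimes Z_iZ_j^*\le I
\quad\text{whenever }\|Q(Z)\|\le1 .
$$
They form a bounded set which is closed under increasing limits. Take a
maximal element and factor it as $\Gamma_{ij}=M_iM_j^*$.

Consider the following two ways of enlarging a colligation.
\begin{itemize}
\item[(a)] Replace $L$ by a row-maximal $[L\;\;M]$, add the domain of
$M$ to $\cX'$, and extend $\bU$ by zero rows. The products $L_jA$ and
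$L_jB$ do not change.
\item[(b)] Replace $\bU$ by the coisometry
$[\bU\;\;(I-\bU\bU^*)^{1/2}]$, add the domain of the new block to
$\cX$, and extend $L$ by zero rows. The products $AL_j$ and $CL_j$ do
not change.
\end{itemize}
Both preserve the transfer function, and so do their duals. Apply these
four operations cyclically, starting from the given realization
$\Sigma_0$. We obtain realizations $\Sigma_n$ of $S$, each a
compression of the next. On the completed unions of their state spaces
there is a colligation $\Sigma=(L,\bU)$ whose compressions are the
$\Sigma_n$. These compressions converge strongly and boundedly, so
$\Sigma$ realizes $S$.

For infinitely many $n$ the operator $\bU_n^*$ is an isometry, and then
the contraction $\bU^*$ is isometric on $\cX_n'\oplus\cY$. So $\bU^*$
is an isometry. If $[L\;\;M]\prec Q$, then $P_{\cX_n}M=0$ whenever the
pencil of $\Sigma_n$ is row-maximal. So $M=0$. Thus $\Sigma$ is
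coisometric, and by duality it is unitary.

By Lemma \ref{L:compress} the pair $(\cX_0,\cX_0')$ is coinvariant, so
$\Sigma$ and $\Sigma_0$ have the same admissible pair. Finally compress
$\Sigma$ to its smallest reducing pair. This preserves $S$ and the
admissible pair. It preserves unitarity too, since a direct summand of
a row-maximal (column-maximal) pencil has the same property.
\end{proof}

\begin{theorem} \label{T:unitary}
Every $S\in\cS_Q(\cU,\cY)$ has a controllable isometric realization and
a closely connected unitary realization. Consider the conditions
\begin{itemize}
\item[(R)] $\D_Q$ is a row ball or $S$ is row-extreme;
\item[(C)] $\D_Q$ is a column ball or $S$ is column-extreme.
\end{itemize}
Up to unitary equivalence, the first realization is unique if and only
if {\rm (C)} holds, and the second is unique if and only if both
{\rm (R)} and {\rm (C)} hold.
\end{theorem}

\begin{proof}
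The statements on isometric realizations are dual to Theorems
\ref{T:exist} and \ref{T:main}. Closely connected unitary realizations
exist by Lemma \ref{L:dilate}. If (R) fails, Theorem \ref{T:main} and
Lemma \ref{L:dilate} give two of them with different admissible pairs,
and these are inequivalent. By duality the same is true if (C) fails.

Assume (R) and (C). Suppose first that $\D_Q$ is both a row ball and a
column ball. The change of variables relating $\Qr$ and $\Qc$ preserves
the Euclidean norm, so it is unitary and $\|\Qr(Z)\|=\|\Qc(Z)\|$ for
all $Z$. At the standard basis columns this reads $1=\sqrt d$. So
$d=1$, and Theorem \ref{T:I1} applies.

In the remaining cases we may assume, by duality, that $S$ is
column-extreme and (R) holds. Let $\Sigma$ be a closely connected
unitary realization, and let $\Sigma_o=(L_o,\bU_o)$ be its observable
part. It suffices to prove that $\Sigma_o$ is unitary. For then its
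state spaces form a reducing pair, by Lemma \ref{L:compress} and its
dual. Hence $\Sigma=\Sigma_o$, which is unique by Theorem \ref{T:main}.

Suppose that $S$ is row-extreme. The controllable part of $\Sigma_o$ is
a restriction to an invariant pair, so it is still observable. By
Theorem \ref{T:RE} it is unitarily equivalent to $\Sigma_o$. Thus
$\Sigma_o$ is observable and controllable, and it is unitary by Lemma
\ref{L:RE} and its dual.

Suppose that $Q=\Qr$ (compare \cite[Theorem 6.4]{JM-CE}). Then
$\bU_o^*$ and $\bL_o^*$ are restrictions of isometries, and $\bL_o$ is
unitary by observability. Let $[C_1\;\;D_1]$ be the projection onto
$\Ker\bU_o$. Adjoining it to $\bU_o$ as a further output gives a
realization of a function $\sbm{S\\T}$, where $T$ has constant term
$D_1$. Since $S$ is column-extreme, $D_1=0$. So every element of
$\Ker\bU_o$ has the form $x\oplus0$ with $A_ox=0$ and $C_ox=0$.
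Observability gives $x=0$, so $\bU_o$ is unitary.
\end{proof}

\section{Extreme points and factorization on the Fock space}
\label{S:Fock}

We first relate our conditions to convexity. The idea of perturbing $S$
by a product comes from a lemma of Jury and Martin recorded in
\cite{Hartz}.

\begin{proposition} \label{P:extreme}
$S$ is an extreme point of $\cS_Q(\cU,\cY)$ if and only if it is
row-extreme or column-extreme.
\end{proposition}

\begin{proof}
If $S\pm T\in\cS_Q$, then $[S\;\;T]$ and $\sbm{S\\T}$ lie in $\cS_Q$ by
the parallelogram law. This proves sufficiency.

Conversely, let $[S\;\;T_1]$ and $\sbm{S\\T_2}$ lie in $\cS_Q$ with
$T_1,T_2\ne0$. We may assume that $T_1$ has input space $\C$ and $T_2$
has output space $\C$. Looking at terms of lowest degree shows that
$T_1T_2\ne0$. For unit vectors $u,y$ and $t=|\langle S(Z)u,y\rangle|$,
both $\|T_2(Z)u\|^2$ and $\|T_1(Z)^*y\|^2$ are at most $1-t^2$. Since
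$t+\frac12(1-t^2)\le1$, we get $S\pm\frac12T_1T_2\in\cS_Q$.
\end{proof}

By Theorem \ref{T:RE} and its dual, $S$ is therefore extreme exactly
when it has only one observable realization or only one controllable
realization.

From now on $Q=\Qr$, $d\ge2$ and $\cH=H^2_\C(\cF_d)$. Hartz
\cite{Hartz} proved that every scalar extreme multiplier of a
normalized complete Pick space is column-extreme. Whether this holds on
$\cH$ is stated as an open problem in \cite[Section 3]{JM-sub}. Our
counterexample is obtained from the graph of an unbounded multiplier, a
device of Sarason which is also used in \cite{JM-sub}.

\begin{theorem} \label{T:extreme}
There is a scalar contractive multiplier $b$ of $\cH$ which is
row-extreme, and hence an extreme point of the Schur class, but is not
column-extreme.
\end{theorem}

\begin{proof}
Let $u_1,u_2,\dots$ enumerate $\cF_d$ and choose an unbounded function
$\psi\in H^2(\D)$. Define elements of $\cH$ by
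$$
F=\sum_{n\ge1}2^{-n}z^{u_n}z_2z_1^n,\qquad\varphi=Fz_2\psi(z_1).
$$
Let $\cM\subset\cH\oplus\cH$ be the closure of the set of vectors
$\varphi p\oplus p$ with $p$ a polynomial. It is invariant under the
$R_j$ and is generated by one vector, so $\cM\ominus\sum R_j\cM$ has
dimension one. By the Beurling-Lax theorem for the Fock space
\cite{Pop-multi}, $\cM$ is the range of an isometric multiplier
$\sbm{b\\a}$ with scalar entries. Clearly $a\ne0$, so $b$ is not
column-extreme.

Suppose that $[b\;\;c]$ is a contractive multiplier with $c$ scalar. We
must show that $c=0$. Given a polynomial $p$, choose $f\in\cH$ with
$bf=\varphi p$ and $af=p$. Put $E=M_b^*M_b$. Since
$M_cM_c^*\le I-M_bM_b^*$,
$$
\|M_c^*(\varphi p)\|^2\le\langle(E-E^2)f,f\rangle
\le\langle(I-E)f,f\rangle=\|af\|^2=\|p\|^2 .
$$
Take $p=p(z_1)$. The coefficient of $z^uz_2z_1^m$ in $M_c^*(\varphi p)$
is
$$
\sum_\alpha\overline{c_\alpha}F_{\alpha u}(\psi p)_m
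=(M_c^*F)_u\,(\psi p)_m .
$$
These monomials are distinct for distinct $(u,m)$. Hence
$\|M_c^*F\|\,\|\psi p\|_2\le\|p\|_2$ for all polynomials $p$ in one
variable. Since $\psi$ is unbounded, $M_c^*F=0$. But the coefficient of
$z_2z_1^n$ in $M_c^*F$ is $2^{-n}\overline{c_{u_n}}$. So $c=0$.
\end{proof}

For this $b$ the de Branges-Rovnyak realization is the only observable
realization, while closely connected unitary realizations are not
unique.

An operator $T$ on $\cH$ is \emph{multi-Toeplitz} if
$R_i^*TR_j=\delta_{ij}T$, and \emph{factorable} if
$T=M_\varphi^*M_\varphi$ for a bounded multiplier $\varphi$. For $d=1$,
Szeg\H o's theorem shows that a positive Toeplitz operator which
dominates a nonzero factorable one is factorable. The same question for
$d\ge2$ goes back to \cite{Pop-entropy} and is Question 1 of
\cite{JM-sub}. As in Popescu's factorization theory, the obstruction is
the Cuntz part of a row isometry. We produce one as an inductive limit
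of shifts, in the manner of \cite{DP}.

\begin{theorem} \label{T:Toeplitz}
There is a bounded multi-Toeplitz operator
$T\ge M_{1-z_1}^*M_{1-z_1}$ on $\cH$ which is not factorable, even by a
vector-valued multiplier.
\end{theorem}

\begin{proof}
The spaces $z_1^mz_2\cH$ are mutually orthogonal, so
\begin{equation} \label{iso}
\|\psi(z_1)z_2f\|=\|\psi\|_2\|f\|
\quad\text{for }\psi\in H^2(\D),\ f\in\cH .
\end{equation}
Put $r_n(\lambda)=c_n(1-\lambda)^{1/(n+1)}$ with $c_0=1$. For $n\ge1$
we choose $c_n>0$ and a polynomial $\psi_n$ inductively. First take
$c_n$ so small that $\|r_n\|_\infty\le2^{-n}$ and
$\|r_n\psi_m\|_2\le2^{-n}$ for $1\le m<n$. For $m<n$ the function
$r_m/r_n$ is continuous on the closed disk and vanishes at $1$. So if
$\psi_n$ is a sufficiently high power of $1+\lambda$, scaled to have
$\|r_n\psi_n\|_2=1$, then $\sum_{m<n}\|r_m\psi_n\|_2\le2^{-n}$.
Altogether,
\begin{equation} \label{peak}
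\|r_n\psi_n\|_2=1,\qquad
\sum_{m\ge0,\ m\ne n}\|r_m\psi_n\|_2\le2^{1-n}\qquad(n\ge1).
\end{equation}

By \eqref{iso}, $\theta_n=(r_n\psi_n)(z_1)z_2$ is an isometric
multiplier. Let $\cK$ be the inductive limit of copies of $\cH$ along
these isometries. Thus there are isometries $J_n\colon\cH\to\cK$
$(n\ge0)$ with $J_{n-1}=J_nM_{\theta_n}$, whose ranges increase to a
dense subspace. The formula $V_jJ_n=J_nR_j$ defines isometries
$V_1,\dots,V_d$ on $\cK$ with orthogonal ranges. Since $\theta_n$ has
no constant term, $\Ran J_{n-1}\subset\sum V_j\cK$ for all $n$. Hence
\begin{equation} \label{Cuntz}
\cK=V_1\cK\oplus\dots\oplus V_d\cK .
\end{equation}
Define a bounded operator $Y\colon\cH\to\cH\oplus\cK$ by
$$
Yf=(1-z_1)f\oplus\sum_{m\ge1}J_m\big(r_m(z_1)f\big),
$$
and put $T=Y^*Y$. Since $YR_j=(R_j\oplus V_j)Y$, the operator $T$ is
multi-Toeplitz. Clearly $T\ge M_{1-z_1}^*M_{1-z_1}$.

We claim that $0\oplus\cK\subset\overline{\Ran}\,Y$. Let
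$x\in\Ran J_l$. For $n>l$ write $x=J_{n-1}f_n=J_n(\theta_nf_n)$, where
$\|f_n\|=\|x\|$. By \eqref{iso} and \eqref{peak},
$$
\big\|Y\big(\psi_n(z_1)z_2f_n\big)-0\oplus x\big\|\le2^{1-n}\|x\|,
$$
and the claim follows.

Suppose that $T=M_\varphi^*M_\varphi$. Then $Yf\mapsto\varphi f$
extends to an isometry on $\overline{\Ran}\,Y$ which intertwines
$R_j\oplus V_j$ with $R_j$. Its restriction to $0\oplus\cK$ is an
isometry $W$ of $\cK$ into a Fock space with $WV_j=R_jW$. By
\eqref{Cuntz}, $W\cK=\sum_{|\alpha|=n}(W\cK)z^\alpha$ for every $n$. So
all coefficients of every element of $W\cK$ vanish. This contradicts
$\cK\ne0$.
\end{proof}

\begin{corollary} \label{C:stable}
There is a scalar contractive multiplier $b$ of $\cH$ which is not an
extreme point of the Schur class, such that the polynomials are not
dense in $\cH(K_b)$ and the de Branges-Rovnyak realization of $b$ is
not strongly stable; that is, $\sum_{|\alpha|=n}\|A^\alpha f\|^2$ fails
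to tend to zero for some $f\in\cH(K_b)$, where $A_j=R_j^*$.
\end{corollary}

\begin{proof}
Take $T$ from Theorem \ref{T:Toeplitz} and $\varepsilon>0$ with
$\|\varepsilon^2T\|<1$. A multi-Toeplitz operator which is bounded
below by a positive constant is factorable by a scalar multiplier
(Popescu; see \cite[Section 1]{JM-sub}). So
$I-\varepsilon^2T=M_{b_0}^*M_{b_0}$. Put $b=z_1b_0$. Then
$I-M_b^*M_b=\varepsilon^2T$. Both $[b\;\;z_2]$ and
$\sbm{b\\ \varepsilon(1-z_1)}$ are contractive, so $b$ is neither
row-extreme nor column-extreme. By Proposition \ref{P:extreme} it is
not extreme.

Jury and Martin \cite{JM-sub} attach a scalar outer multiplier $a$ to
every $b$ which is not column-extreme. They prove that the following
three properties are equivalent: $\sbm{b\\a}$ is an isometric
multiplier; the backward shifts on $\cH(K_b)$ are strongly stable; the
polynomials are dense in $\cH(K_b)$. (Their formulation differs from
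ours by reversal of words.) The first property fails here, since $T$ is
not factorable.
\end{proof}

\end{document}
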